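\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exmpl}[thm]{Example}

\def\Span{{\operatorname{Span}}}
\def\hgt{{\operatorname{ht}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Monomial algebras with amenable modules]{Monomial algebras all of whose modules are amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell and Greenfeld proved that all modules over the monomial algebra of a minimal subshift are exhaustively amenable. We determine all monomial algebras with this property: they are those whose language contains no uniformly branching tree. We deduce that the theorem of Bell and Greenfeld holds for every subshift with at most countably many minimal subshifts of positive entropy. We also give an exact combinatorial formula for the largest isoperimetric constant of a module, over a class of algebras which includes monomial algebras and group algebras. In the opposite direction, we construct a projectively simple semigroup algebra which is not amenable as a module over itself. Finally, we show that over any field, finite or infinite, a monomial algebra with a non-zero non-amenable module contains a homogeneous noncommutative free subalgebra.
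\end{abstract}

\maketitle

\section{Introduction}

F{\o}lner's condition has a linear version, in which finite sets are replaced by finite-dimensional subspaces. The resulting theory of amenable algebras and modules has been developed by Elek \cite{Elek}, Gromov \cite{Gromov}, Bartholdi \cite{Bar1}, and Ceccherini-Silberstein and Samet-Vaillant \cite{CSSV}, among others.

Let $A$ be an algebra over a field $K$ and let $M$ be a right $A$-module. Given a finite-dimensional subspace $V\leq A$ and $\varepsilon>0$, a finite-dimensional subspace $L\leq M$ is \emph{$(V,\varepsilon)$-invariant} if
$$\dim LV<(1+\varepsilon)\dim L.$$
The module $M$ is \emph{amenable} if it has such a subspace for all $V$ and $\varepsilon$. It is \emph{exhaustively amenable} if, in addition, $L$ can be chosen to contain any prescribed finite-dimensional subspace of $M$.

Algebras whose non-zero modules are all amenable are called \emph{fully amenable} in \cite{Gre}. For group algebras, and more generally for cocommutative Hopf algebras, Bartholdi \cite{BarHopf,BarExt} has shown that full amenability follows from amenability of the regular module. This is not so for monomial algebras. Bell and Greenfeld \cite[\S3]{BG} characterized the monomial algebras whose regular module is amenable. For arbitrary modules they found a sufficient condition: if $X$ is a minimal subshift, then all non-zero modules over its monomial algebra $A_X$ are exhaustively amenable \cite[Theorem~1.1]{BG}. The algebras in question are exactly the projectively simple monomial algebras. They can have exponential growth, which answered Bartholdi's question \cite{Bar2} on an analogue for algebras of a conjecture of Vershik. (The conjecture for groups has since been refuted as well \cite{AlgGrowth}.)

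Our main result replaces minimality by a necessary and sufficient condition. For a monomial algebra $A$, let $\cL(A)$ be the set of words in the generators which are non-zero in $A$, and let $V_n$ be the span of the words of length at most $n$. A \emph{tree} is a non-empty set of words closed under taking prefixes. A tree $\cT$ is \emph{uniformly branching} if there is a $D$ such that for every $w\in\cT$, at least two words $v$ of length $D$ satisfy $wv\in\cT$.

\begin{thm}\label{main}
Let $A$ be a monomial algebra over an arbitrary field. The following are equivalent:
\begin{enumerate}
\item every non-zero right $A$-module is exhaustively amenable;
\item every prime monomial quotient of $A$ is amenable as a right module over itself;
\item $\cL(A)$ contains no uniformly branching tree;
\item for every right $A$-module $M$ and every integer $1\leq n\leq\dim M$, there is an $n$-dimensional subspace $L\leq M$ with $\dim LV_1\leq n+1$.
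\end{enumerate}
\end{thm}

Thus either some non-zero module has a linear isoperimetric profile, or the profile of every module is bounded by $1$. The bound in (4) is attained by the regular module of $K[x]$.

To apply this to subshifts, we measure how far a module is from being amenable. For $M\neq0$ and a finite-dimensional subspace $V\leq A$ containing $1$, put
$$\iota_V(M)=\inf_{\substack{L\leq M\\ 0<\dim L<\infty}}\frac{\dim LV}{\dim L},\qquad \chi(M)=\lim_{n\to\infty}\frac1n\log\iota_{V_n}(M).$$
The limit exists, and it is positive if and only if $M$ is not amenable (see \S\ref{sec:trees}).

\begin{thm}\label{dynamics}
Let $X$ be a subshift and let $M$ be a non-zero left or right $A_X$-module. If $0<h<\chi(M)$, then $X$ contains uncountably many minimal subshifts of entropy at least $h$.

Consequently, if $X$ contains at most countably many minimal subshifts of positive entropy, then every non-zero left or right $A_X$-module is exhaustively amenable.
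\end{thm}

Besides minimal subshifts, this covers every subshift with at most countably many ergodic invariant measures, and every subshift whose minimal subshifts have zero entropy. The threshold $\chi(M)$ cannot be raised: the regular module for the full shift on $d$ letters has $\chi=\log d$. The hypothesis of Theorem~\ref{dynamics} is left-right symmetric, but the conditions of Theorem~\ref{main} are not (Example~\ref{asym}).

Next we give an exact quantitative form of the reduction to monomial quotients, in a wider setting. Let $S$ be a monoid with a zero element $0\neq1$, and let $K_0[S]$ be its contracted algebra, with basis $S\setminus\{0\}$. We call $S$ \emph{right $0$-cancellative} if $us=vs\neq0$ implies $u=v$. Monomial algebras, group algebras and their tensor products all come from such monoids. For a finite set $E\subseteq S$ containing $1$, and a proper ideal $J$ of $S$ (so $0\in J$ and $1\notin J$), put
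$$\varphi_E(J)=\inf\left\{\frac{|FE\setminus J|}{|F|}\ :\ \emptyset\neq F\subseteq S\setminus J,\ F\text{ finite}\right\}.$$

\begin{thm}\label{exact}
Let $S$ be right $0$-cancellative, let $A=K_0[S]$, and let $V=\Span_K E$ with $E$ as above. Every non-zero right $A$-module $M$ satisfies
$$\iota_V(M)\leq\varphi_E(J_M),\qquad\text{where } J_M=\{s\in S: Ms=0\},$$
with equality when $M=A/\Span_K J$ for a proper ideal $J$. Moreover,
$$\max_{M\neq0}\iota_V(M)=\max_J\varphi_E(J),$$
both maxima being attained. If $S$ is finitely generated, then all non-zero right $A$-modules are exhaustively amenable if and only if $\varphi_E(J)=1$ for all $E$ and $J$.
\end{thm}

For a group with a zero adjoined, the only proper ideal is $\{0\}$, and the result is Bartholdi's \cite{Bar1,BarHopf}. Our proof adapts his methods to operators with kernels.

One may also ask whether the theorem of Bell and Greenfeld holds for projectively simple algebras which are not monomial. It fails already for semigroup algebras.

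\begin{thm}\label{counter}
Over every field there is an infinite-dimensional graded algebra $A=\bigoplus_{n\geq0}A_n$, with three generators of degree one and defining relations of the forms $u=v$ and $u=0$ for words $u,v$, such that:
\begin{enumerate}
\item every non-zero two-sided ideal of $A$ has finite codimension;
\item $\dim LA_1\geq2\dim L$ and $\dim A_1L\geq2\dim L$ for every finite-dimensional subspace $L\leq A$.
\end{enumerate}
In particular, $A$ is projectively simple and is not amenable as a left or as a right module over itself.
\end{thm}

Finally, Bell and Greenfeld proved that a monomial algebra over an \emph{infinite} field has a homogeneous free subalgebra if its regular module is not exhaustively amenable \cite[Theorem~1.3]{BG}. We remove the restriction on the field and allow any module.

\begin{thm}\label{free}
Let $A$ be a monomial algebra over an arbitrary field. If some non-zero left or right $A$-module is not exhaustively amenable, then $A$ contains a free subalgebra on two homogeneous generators.
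\end{thm}

The paper is organized as follows. In \S\ref{sec:trees} we fix notation and relate modules to trees. Theorems~\ref{main} and~\ref{exact} are proved in \S\ref{sec:char}, and Theorem~\ref{dynamics} in \S\ref{sec:dyn}. The algebra of Theorem~\ref{counter} is constructed in \S\ref{sec:counter}, and Theorem~\ref{free} is proved in \S\ref{sec:free}.

\textit{Conventions and terminology}. Algebras are associative and unital, and dimensions are taken over $K$. We work with right modules unless we say otherwise. Left-handed statements about monomial algebras follow by reversing all words. Results of \cite{BG} are numbered as in its arXiv version.

\section{Monomial algebras, subshifts and trees}\label{sec:trees}

Let $\Sigma$ be a finite alphabet. A \emph{monomial algebra} is a quotient $A$ of $K\langle\Sigma\rangle$ by an ideal generated by non-empty words. The set $\cL(A)$ is a basis of $A$, and it is \emph{factorial}, that is, closed under taking factors (contiguous subwords). The \emph{monomial quotients} of $A$ correspond to the non-empty factorial subsets of $\cL(A)$. We order words by length and then lexicographically. The \emph{leading word} of a non-zero element of $A$ is the greatest word in its support.

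A \emph{subshift} is a non-empty, closed, shift-invariant set $X\subseteq\Sigma^{\mathbb Z}$. It is \emph{minimal} if it contains no other subshift; every subshift contains a minimal one. Let $\cL_n(X)$ be the set of length-$n$ factors of points of $X$. Then $A_X$ is the monomial algebra with $\cL(A_X)=\bigcup_n\cL_n(X)$, and the \emph{entropy} of $X$ is
$$\lim_{n\to\infty}\frac1n\log|\cL_n(X)|=\inf_{n\geq1}\frac1n\log|\cL_n(X)|.$$
An infinite-dimensional graded algebra is \emph{projectively simple} if all its non-zero homogeneous ideals have finite codimension.

A non-zero module $M$ is amenable if and only if $\iota_V(M)=1$ for every $V$ containing $1$. Over a monomial algebra, $V_{m+n}=V_mV_n$ gives $\iota_{V_{m+n}}(M)\geq\iota_{V_m}(M)\iota_{V_n}(M)$. By Fekete's lemma, $\chi(M)$ exists and equals $\sup_n\frac1n\log\iota_{V_n}(M)$. Hence $\chi(M)=0$ exactly when $M$ is amenable.

Non-zero finite-dimensional modules are exhaustively amenable. So is any module $M$ which has, for every $V$ containing $1$, finite-dimensional subspaces $L_n$ with
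\begin{equation}\label{eq:large}
\dim L_n\to\infty\qquad\text{and}\qquad \dim L_nV/\dim L_n\to1,
\end{equation}
since adding a fixed finite-dimensional subspace to each $L_n$ preserves \eqref{eq:large}.

For a tree $\cT$ and $w\in\cT$, let $\cT_w=\{v: wv\in\cT\}$. This is again a tree. We call $w$ a \emph{leaf} if $\cT_w$ contains only the empty word. We say that $\cT$ is \emph{$(b,D)$-branching}, for positive integers $b,D$, if each $\cT_w$ contains at least $b$ words of length $D$. Thus uniformly branching means $(2,D)$-branching for some $D$. If $\cT$ is $(b,D)$-branching then it has no leaves, and each $\cT_w$ is $(b,D)$-branching. The set of all factors of words of $\cT$ is then $(b,D)$-branching too, because each such factor is a suffix of a word of $\cT$.

The next two lemmas pass from modules to trees and back. For a non-zero element $\xi$ of a module over a monomial algebra $A$, consider the tree
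$$\cT(\xi)=\{w\in\Sigma^*:\xi w\neq0\}\subseteq\cL(A).$$

\begin{lem}\label{support}
Let $M$ be a non-amenable module over a monomial algebra and let $0\neq\xi\in M$. For every $D\geq1$, the tree $\cT(\xi)$ is $(b,D)$-branching with $b=\lceil\iota_{V_D}(M)/(D+1)\rceil$.
\end{lem}

\begin{proof}
A leaf $w$ would give a one-dimensional submodule $K\xi w$, and $M$ would be amenable. So there are no leaves, and for $w\in\cT(\xi)$ the number $n_i$ of length-$i$ words in $\cT(\xi)_w$ is non-decreasing in $i$. Therefore
\[\iota_{V_D}(M)\leq\dim \xi wV_D\leq n_0+\dots+n_D\leq(D+1)n_D.\qedhere\]
\end{proof}

\begin{lem}\label{minimal}
Suppose that $\cL(A)$ contains a $(2,D)$-branching tree. Then it contains a factorial $(2,D)$-branching tree $\cP$ with the following properties.
\begin{enumerate}
\item For every $u\in\cP$ there is an $N\geq1$ such that, for all $w\in\cP$, some length-$N$ word of $\cP_w$ has $u$ as a factor.
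\item The monomial quotient $B$ of $A$ with $\cL(B)=\cP$ is prime and is not amenable as a right module over itself.
\end{enumerate}
\end{lem}

\begin{proof}
Taking all factors of the given tree, we obtain a factorial $(2,D)$-branching tree in $\cL(A)$. The intersection of a chain of such trees is another one, since $\Sigma^D$ is finite. By Zorn's lemma there is a minimal one, $\cP$.

Suppose that (1) fails for $u$. For each $N$ choose $w_N\in\cP$ such that no length-$N$ word of $\cP_{w_N}$ contains $u$. As there are no leaves, no shorter word of $\cP_{w_N}$ contains $u$ either. By compactness of $\{0,1\}^{\Sigma^*}$, a subsequence of the trees $\cP_{w_N}\subseteq\cP$ converges. Its limit is a $(2,D)$-branching tree inside $\cP$ in which $u$ does not occur. The set of factors of this tree contradicts the minimality of $\cP$.

Let $f,g\in B$ be non-zero, with leading words $u,v$. By (1) there is a word $w$ with $uwv\in\cP$. This is the leading word of $fwg$, so $fwg\neq0$ and $B$ is prime. For non-amenability we argue as in \cite[Theorem~3.1]{BG}. A finite-dimensional subspace $L\leq B$ has a basis $f_1,\dots,f_n$ with distinct leading words $z_1,\dots,z_n$. If $|v|=D$ and $z_iv\in\cP$, then $z_iv$ is the leading word of $f_iv$. There are at least $2n$ such pairs $(i,v)$, and they give distinct words. Hence $\dim LV_D\geq2\dim L$.
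\end{proof}

\section{Amenability of all modules}\label{sec:char}

In this section we prove the characterization and then its quantitative form.

\subsection{The combinatorial characterization}

As in \cite{BG}, the almost invariant subspaces are spanned by vectors along an unbranched path. The difference is that we look for the path in $\cT(\xi)$. It need not be unbranched in $\cL(A)$, and no recurrence is required to reach it.

\begin{proof}[Proof of Theorem~\ref{main}]
The implication $(1)\implies(2)$ is clear, and $(2)\implies(3)$ follows from Lemma~\ref{minimal}.

$(3)\implies(4)$: We use induction on $n$, for all modules at once. Suppose first that $M$ has a non-zero submodule $N$ of dimension $k\leq n$. If $k=n$, take $L=N$. If $k<n$, apply the induction hypothesis to $M/N$ and $n-k$, and let $L$ be the preimage of the resulting subspace.

Now suppose that there is no such submodule, and fix $0\neq\xi\in M$. Then $\cT=\cT(\xi)$ has no leaves. By (3) it is not $(2,n)$-branching, so some $\cT_w$ contains exactly one word $a_1\cdots a_n$ of length $n$. As there are no leaves, all shorter words of $\cT_w$ are prefixes of this word. Put
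$$\eta_i=\xi wa_1\cdots a_i\neq0\qquad(0\leq i\leq n).$$
For $i<n$, each letter sends $\eta_i$ to $\eta_{i+1}$ or to $0$. If $\eta_j$ belonged to $\Span_K\{\eta_0,\dots,\eta_{j-1}\}$ for some $1\leq j<n$, this span would be a non-zero submodule of dimension less than $n$. So $L=\Span_K\{\eta_0,\dots,\eta_{n-1}\}$ has dimension $n$, and $LV_1\subseteq L+K\eta_n$.

$(4)\implies(1)$: We may assume that $M$ is infinite-dimensional. For each $n$, choose $L_n$ of dimension $n$ and $\eta\in M$ with $L_nV_1=L_n+K\eta$. Induction on $k$ gives $L_nV_k=L_n+\eta V_{k-1}$, so $\dim L_nV_k\leq n+\dim V_{k-1}$. Every finite-dimensional subspace of $A$ lies in some $V_k$, so \eqref{eq:large} holds.
\end{proof}

\subsection{Isoperimetric constants}

A F{\o}lner set $F\subseteq S$ need not give an almost invariant subspace $\Span_K\xi F$, since this span may have very small dimension. We get around this with the density (Harder--Narasimhan) filtration, following Bartholdi \cite{BarHopf}. The lower bound averages leading terms over all orderings; compare \cite{Bar1} and \cite[\S3.6]{Gromov}.

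\begin{proof}[Proof of Theorem~\ref{exact}]
\emph{The upper bound.} If $L$ is a finite-dimensional subspace of a direct sum of modules $M'\oplus M$, and $\pi$ is the projection to $M$, then
$$\dim LV\geq\dim(L\cap M')V+\dim\pi(L)V.$$
By induction, $\iota_V(M^k)\geq\iota_V(M)$ for all $k\geq1$.

Let $F\subseteq S\setminus J_M$ be finite and non-empty, and let $k=|F|$. Using one coordinate for each element of $F$, choose $\xi\in M^k$ such that $\xi u\neq0$ for all $u\in F$. Put
$$F'=\{u\in FE:\xi u\neq0\}\subseteq FE\setminus J_M.$$
For $G\in\{F,F'\}$ and a finite-dimensional subspace $L\leq M^k$, let $r_G(L)$ be the number of $u\in G$ with $\xi u\in L$. For $t>0$, let
$$g_G(t)=\max_L\,\bigl(r_G(L)-t\dim L\bigr).$$
Intersecting $L$ with $\Span_K\xi G$ does not change $r_G(L)$. So the maximum exists, and all maximizers lie in this span. Let $L_G(t)$ be a maximizer of the largest dimension. The function $g_G$ is the maximum of finitely many affine functions, and $g_G'(t)=-\dim L_G(t)$ for all but finitely many $t$. Also $g_G(t)\to|G|$ as $t\to0$, while $g_G(t)=0$ for $t\geq|G|$ because $r_G(0)=0$. Therefore
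\begin{equation}\label{eq:coarea}
\int_0^\infty\dim L_G(t)\,dt=|G|.
\end{equation}

We claim that $L_F(t)V\subseteq L_{F'}(t)$. Write $L=L_F(t)$ and $L'=L_{F'}(t)$, fix $s\in E$, and put
$$N=\{\eta\in L:\eta s\in L'\},\qquad m=\dim L-\dim N=\dim(L'+Ls)-\dim L'.$$
Since $L$ is a maximizer, at least $tm$ elements $u\in F$ satisfy $\xi u\in L\setminus N$. For each of them, $\xi us$ lies in $(L'+Ls)\setminus L'$. In particular $\xi us\neq0$, so $us$ is a non-zero element of $F'$. By right $0$-cancellation these products $us$ are distinct. Hence
$$r_{F'}(L'+Ls)-r_{F'}(L')\geq tm,$$
and $L'+Ls$ is a maximizer too. The choice of $L'$ forces $Ls\subseteq L'$, which proves the claim.

It follows that $\iota_V(M)\dim L_F(t)\leq\dim L_{F'}(t)$ for all $t>0$. By \eqref{eq:coarea},
$$\iota_V(M)|F|\leq|F'|\leq|FE\setminus J_M|,$$
as required.

\emph{Equality.} Let $M=A/\Span_K J$. Then $J_M=J$, and $\Omega=S\setminus J$ is a basis of $M$. Given a finite-dimensional $L\leq M$ and $u\in\Omega$, choose a finite set $P\subseteq\Omega$ containing $u$ and the supports of all elements of $L$. Order $P$ uniformly at random. Let $m_L(u)$ be the probability that $u$ is the greatest element in the support of some element of $L$. This does not depend on $P$, and it is monotone in $L$. For each ordering there are exactly $\dim L$ such greatest elements, so
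$$\sum_{u\in\Omega}m_L(u)=\dim L.$$

Suppose that $s\in E$ and $us\in\Omega$. Right multiplication by $s$ is injective on $P_s=\{v\in P:vs\in\Omega\}$, and $P_ss$ contains the supports of all elements of $Ls$. So the random ordering of $P$ induces a uniformly random ordering of $P_ss$. If $u$ is greatest in the support of $f\in L$, then $us$ is greatest in the support of $fs$. Consequently $m_L(u)\leq m_{Ls}(us)\leq m_{LV}(us)$. For $0<t<1$ and $F_t=\{u:m_L(u)>t\}$, this gives
$$\varphi_E(J)|F_t|\leq|F_tE\setminus J|\leq|\{v\in\Omega:m_{LV}(v)>t\}|.$$
Integrating over $t$ yields $\varphi_E(J)\dim L\leq\dim LV$.

\emph{The maxima.} We now know that $\sup_M\iota_V(M)=\sup_J\varphi_E(J)$; call this number $c$. For $c'<c$, consider the proper ideals $J$ such that $|FE\setminus J|\geq c'|F\setminus J|$ for all finite $F\subseteq S$. They form a non-empty closed subset of $\{0,1\}^S$, and these subsets decrease as $c'$ increases. An ideal $J$ in their intersection has $\varphi_E(J)=c$, and the corresponding quotient of $A$ has $\iota_V=c$.

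\emph{Exhaustive amenability.} By the above, all non-zero modules are amenable if and only if all $\varphi_E(J)$ equal $1$. Assume this, and let $S$ be finitely generated. We verify \eqref{eq:large} for an infinite-dimensional module $M$, and may suppose that $V$ generates $A$. If $M$ has finite-dimensional submodules of unbounded dimension, use them. Otherwise $M$ has a largest finite-dimensional submodule $N$, and $M/N$ has no non-zero finite-dimensional submodule. A $(V,1/n)$-invariant subspace $L\leq M/N$ then satisfies $\dim LV\geq\dim L+1$, so $\dim L>n$. Its preimage in $M$ serves as $L_n$.
\end{proof}

\section{Amenability and minimal subshifts}\label{sec:dyn}

\subsection{Subshifts with few minimal subshifts}

The proof of Theorem~\ref{dynamics} rests on the fact that any sufficiently sparse set of words can be avoided inside a uniformly branching tree. For the full shift, results of this kind are due to Rumyantsev and Ushakov \cite{RU} and to Miller \cite{Miller}. Bernshteyn \cite{Ber} uses sparse forbidden patterns to obtain minimal subshifts of large entropy. The induction below is a weighted form of a counting argument familiar in combinatorics on words; see, for instance, \cite{Ros}.

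\begin{lem}\label{avoid}
Let $b\geq2$, $D\geq1$ and $1<\gamma<\beta:=b^{1/D}$. Let $\cF$ be a set of non-empty words with
$$\sum_{f\in\cF}\gamma^{-|f|}\leq\delta:=\frac{1-\gamma/\beta}{b^2}.$$
Then every $(b,D)$-branching tree contains words of every length which have no factor in $\cF$.
\end{lem}

\begin{proof}
Let $\cT$ be such a tree. For each $w\in\cT$ of length divisible by $D$, fix $b$ words of length $D$ in $\cT_w$. Starting from the empty word, repeatedly append one of the $b$ words fixed for the current word, chosen uniformly at random. This produces a random infinite word $\omega$ whose prefixes lie in $\cT$. Let $\mu(w)$ be the probability that $\omega$ begins with $w$. If $\mu(w)>0$, then
$$b^{-1}\beta^{-|w|}\leq b^{-\lceil|w|/D\rceil}\leq\mu(w)\leq b^{-\lfloor|w|/D\rfloor}\leq b\beta^{-|w|}.$$
Hence $\mu(wf)\leq b^2\beta^{-|f|}\mu(w)$ for all words $w,f$.

Let $p_n$ be the probability that the length-$n$ prefix of $\omega$ avoids $\cF$, and let $\theta=\gamma/\beta$. We prove by induction that $p_{n+1}\geq\theta p_n$. As $p_0=1$, this suffices. If the prefix of length $n$ avoids $\cF$ and the prefix of length $n+1$ does not, then the latter is $wf$, where $f\in\cF$ and $w$ avoids $\cF$. The induction hypothesis gives $p_{n+1-|f|}\leq\theta^{1-|f|}p_n\leq\theta^{-|f|}p_n$. Therefore
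\[p_n-p_{n+1}\leq\sum_{\substack{f\in\cF\\|f|\leq n+1}}b^2\beta^{-|f|}p_{n+1-|f|}\leq b^2p_n\sum_{f\in\cF}\gamma^{-|f|}\leq(1-\theta)p_n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dynamics}]
Reversal preserves minimality and entropy, so we consider only right modules. Since $\chi(M)>h>0$, Lemma~\ref{support} with $D$ large gives a $(b,D)$-branching tree in $\cL(A_X)$ with $b^{1/D}>e^h$. Fix $\gamma$ with $e^h<\gamma<b^{1/D}$, and let $\delta$ be as in Lemma~\ref{avoid}.

Suppose that the minimal subshifts of $X$ of entropy at least $h$ can be listed as $Y_1,Y_2,\dots$ (the list may be finite or empty). Choose a factor $f_i$ of $Y_i$ so long that $\gamma^{-|f_i|}\leq2^{-i-1}\delta$. There are only countably many subshifts of finite type in $\Sigma^{\mathbb Z}$; list those of entropy less than $h$ as $Z_1,Z_2,\dots$. Since $\gamma>e^h$, we can choose $n_i\geq1$ with $|\cL_{n_i}(Z_i)|\gamma^{-n_i}\leq2^{-i-1}\delta$. Then Lemma~\ref{avoid} applies to
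$$\cF=\{f_1,f_2,\dots\}\cup\bigcup_i\cL_{n_i}(Z_i).$$
So $X$ has arbitrarily long factors avoiding $\cF$, and by compactness it has a point avoiding $\cF$. The orbit closure of this point contains a minimal subshift $Y$ with no factor in $\cF$.

Since $Y$ avoids every $f_i$, it differs from every $Y_i$, so its entropy is less than $h$. Choose $m$ with $|\cL_m(Y)|<e^{hm}$. The points whose length-$m$ factors all lie in $\cL_m(Y)$ form a subshift of finite type, which contains $Y$ and has entropy less than $h$. It is therefore some $Z_i$. But then $\emptyset\neq\cL_{n_i}(Y)\subseteq\cF$, a contradiction.

If $X$ has at most countably many minimal subshifts of positive entropy, it follows that $\chi(M)=0$ for all $M\neq0$. So condition (2) of Theorem~\ref{main} holds, and hence so does (1).
\end{proof}

For a concrete non-minimal example, let $X$ be the orbit closure of the indicator function of the square-free integers. Its entropy is $(6/\pi^2)\log2$ (see \cite{Peck}), so $A_X$ has exponential growth. By the Chinese remainder theorem, for each $k$ a block of $k$ zeros occurs with bounded gaps. Thus the only minimal subshift of $X$ is a fixed point, and Theorem~\ref{dynamics} applies.

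\subsection{Amenability of all modules on one side only}

Bell and Greenfeld showed that amenability of the regular module is not left-right symmetric \cite[Example~4.3]{BG}. The asymmetry can be made as strong as possible. In particular, no condition invariant under reversal can replace (3) in Theorem~\ref{main}.

\begin{exmpl}\label{asym}
There is a prime monomial algebra which is not amenable as a right module over itself, although all its non-zero left modules are exhaustively amenable.
\end{exmpl}

For $0\leq j<k$, put
$$i(k,j)=\tbinom k2+j+1,\qquad r_{k,j}=2^{i(k,j)}-1,\qquad p_k=2^{\binom{k+1}2+1}.$$
Then $k\leq r_{k,j}<p_k$. The numbers $mp_k+r_{k,j}$ with $m\geq0$ are odd and pairwise distinct, because $mp_k+r_{k,j}+1$ has $2$-adic valuation $i(k,j)\geq1$, which determines $(k,j)$. Call a right-infinite word $\omega=\omega[0]\omega[1]\cdots$ over a two-letter alphabet \emph{admissible} if
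$$\omega[mp_k+r_{k,j}]=\omega[mp_k+j]\qquad\text{for all }m\geq0\text{ and }0\leq j<k.$$
Let $\cL$ be the set of finite factors of admissible words. Each odd position is required to copy at most one earlier position, and the even positions can be chosen freely. So $\cL$ is a $(2,2)$-branching tree.

We claim that the reversal of $\cL$ contains no uniformly branching tree. Otherwise there are $k\geq1$ and a non-empty suffix-closed set $\cT\subseteq\cL$ in which every word has at least two left prolongations by $k$ letters. For $w\in\cT$, let $\Phi(w)\subseteq\mathbb Z/p_k\mathbb Z$ be the set of residues of $n+|w|$, where $n$ runs over the starting positions of $w$ in admissible words. Then $\emptyset\neq\Phi(vw)\subseteq\Phi(w)$ whenever $vw\in\cT$. Borrowing a device from the proof of \cite[Lemma~4.1]{BG}, choose $w$ with $\Phi(w)$ minimal, and fix $\phi\in\Phi(w)$. Left prolongation within $\cT$ does not change $\Phi(w)$, so we may assume that $|w|\geq p_k$ and $|w|+k\equiv\phi\pmod{p_k}$.

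If $|v|=k$ and $vw\in\cT$, then $\phi\in\Phi(vw)$. So $vw$ occurs in an admissible word at a position divisible by $p_k$, and $v[j]=w[r_{k,j}-k]$ for $0\leq j<k$. Thus $w$ determines $v$, a contradiction.

By the left-handed form of Theorem~\ref{main}, all non-zero left modules over the monomial algebra with language $\cL$ are exhaustively amenable. This property passes to the prime quotient provided by Lemma~\ref{minimal}, which is the required example.

\section{A non-amenable projectively simple algebra}\label{sec:counter}

To prove Theorem~\ref{counter}, we make every long word that misses a given word $u$ equal to a word that contains $u$. The latter words are chosen so that they cannot overlap, which gives an explicit basis.

\subsection{Rewriting with arches}

Let $\Sigma=\{x,y,c\}$. The \emph{height} $\hgt(w)$ of a word is its number of $x$'s minus its number of $y$'s. An \emph{arch} is a word of length at least $2$ and height $0$ whose non-empty proper prefixes all have positive height. An arch begins with $x$ and ends with $y$. Its non-empty proper suffixes have negative height, so they are not prefixes of arches.

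A \emph{system} is a set $\cR$ of arches, none a factor of another, together with a length-preserving map $\rho\colon\cR\to\Sigma^*$. We allow $\rho(\ell)=\ell$. Distinct occurrences of members of $\cR$ in a word are disjoint. A \emph{step} $w\to w'$ replaces one occurrence of some $\ell\in\cR$ by $\rho(\ell)$. A word is \emph{normal} if it has no factor in $\cR$.

Rewriting need not terminate. Let $Q$ be the set of words from which an infinite sequence of steps starts, and define the graded algebra
$$A(\cR)=K\langle x,y,c\rangle\big/\bigl(\ell-\rho(\ell),\ q\ :\ \ell\in\cR,\ q\in Q\bigr).$$
The next lemma is a variant of the diamond lemma \cite{Newman,Bergman}.

\begin{lem}\label{basis}
The normal words form a basis of $A=A(\cR)$. This algebra is infinite-dimensional and satisfies condition (2) of Theorem~\ref{counter}.
\end{lem}

\begin{proof}
Suppose that $w$ reaches a normal word $v$ in $k$ steps and that $w\to w'$. We show by induction on $k$ that $k\geq1$ and that $w'$ reaches $v$ in $k-1$ steps. Since $w$ is not normal, $k\geq1$. Let $w\to w_1$ be the first step towards $v$, and assume $w_1\neq w'$. The two steps rewrite disjoint occurrences, so there is a word $w_2$ with $w_1\to w_2$ and $w'\to w_2$. By induction $w_2$ reaches $v$ in $k-2$ steps, and the assertion follows.

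So for each word $w$ there are two mutually exclusive possibilities. Either all maximal sequences of steps from $w$ end at one normal word $\nu(w)$, or $w$ reaches no normal word and lies in $Q$. In the second case put $\nu(w)=0$. The function $\nu$ is unchanged by a step, and $\Sigma^*Q\Sigma^*\subseteq Q$. Its linear extension therefore kills the defining ideal of $A$, and it fixes the normal words. Hence these are linearly independent in $A$. They span $A$, because $w=\nu(w)$ in $A$.

If $v$ is normal then so are $vx$ and $vc$, since arches end with $y$. Thus $A$ is infinite-dimensional, right multiplication by $x$ and by $c$ is injective, and $Ax\cap Ac=0$. This gives $\dim LA_1\geq2\dim L$. The left-hand inequality follows in the same way, using $yv$ and $cv$.
\end{proof}

For a finite system, fix a \emph{spacer} $s=c^m$, where $m\geq1$ is at least the length of every member of $\cR$. Then
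\begin{equation}\label{eq:spacer}
v,v'\text{ normal}\ \implies\ vsv'\text{ normal}.
\end{equation}
Indeed, an occurrence of a member of $\cR$ cannot begin or end inside $s$, and it is too short to extend across $s$. Powers of a single letter are always normal.

\begin{lem}\label{count}
Let $\cR$ be a finite system and let $u$ be a non-empty normal word. For infinitely many $N$, the normal arches of length $N$ which contain $u$ outnumber the normal words of length $N$ which do not contain $u$.
\end{lem}

\begin{proof}
Let $p(n)$ count the normal words of length $n$, and let $q(n)$ count those which do not contain $u$. Both functions are submultiplicative. So $\lambda=\lim p(n)^{1/n}$ and $\kappa=\lim q(n)^{1/n}$ exist, with $p(n)\geq\lambda^n$ and $q(n)\geq\kappa^n$. All words in $x,c$ are normal, so $\lambda\geq2$. By \eqref{eq:spacer} we have $p(k(n+m))\geq p(n)^k$ for all $k$, whence $p(n)\leq\lambda^{n+m}$.

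We first show that $\kappa<\lambda$. Let $r=|sus|$. Consider the normal words $v\,sus\,v'$, where $v,v'$ are normal words not containing $u$ and $|v|+|v'|=n$. The first occurrence of $u$ in such a word ends inside the displayed block $sus$. So each word arises from at most $r$ pairs $(v,v')$, and
$$(n+1)\kappa^n\leq\sum_{i=0}^nq(i)q(n-i)\leq r\,p(n+r)\leq r\lambda^{n+r+m}.$$
Letting $n\to\infty$ gives $\kappa<\lambda$.

Now regard $x$ and $y$ as opening and closing brackets. The occurrences of arches in a word are exactly the factors running from an $x$ to the $y$ which closes it. Call a word \emph{balanced} if all its brackets are matched. Displaying the unmatched brackets of a word $v$ gives a unique factorization
$$v=d_0z_1d_1\cdots z_jd_j,\qquad d_0,\dots,d_j\text{ balanced},\quad z_1\cdots z_j=y^ix^{j-i}.$$
Put $v^+=d_0xd_1\cdots xd_j$ and $v^-=d_0yd_1\cdots yd_j$. These words have the same matched pairs as $v$, so they are normal if $v$ is. Either of them, together with $i$, determines $v$. For some $j\leq n$, at least $p(n)/(n+1)$ normal words of length $n$ have exactly $j$ unmatched brackets. They give at least $p(n)/(n+1)^2$ different words $v^+$, and the same bound holds for the words $v^-$.

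Let $k=|u|+1$ and $k'=k+\hgt(u)\geq1$. For normal words $v_1,v_2$ of length $n$ with $j$ unmatched brackets each, form
$$x^k\,s\,v_1^+\,s\,u\,s\,v_2^-\,s\,y^{k'}.$$
This word is normal by \eqref{eq:spacer}. Along $v_1^+$ its prefixes have height at least $k$, ending at $k+j$. Along $u$ the height stays positive and ends at $k'+j$. Along $v_2^-$ it is at least $k'$ and ends at $k'$. So the word is an arch, of length $N=2n+C$ with $C$ independent of $n$. We have found at least $\lambda^{2n}/(n+1)^4$ such arches. Since $\kappa<\lambda$, this exceeds $q(2n+C)$ for all large $n$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{counter}]
We start with the empty system and enlarge it repeatedly. Each enlargement adds arches which are normal for the current system and have a common length, greater than that of all earlier arches. So the result is again a finite system.

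Enumerate the non-empty words and treat them in turn. If the current word $u$ is not normal, do nothing. Otherwise make the following two enlargements.
\begin{itemize}
\item[(a)] Let $s$ be a spacer for the current system, and put
$$a_u=x^{|u|+1}s,\qquad b_u=sy^{|u|+1+\hgt(u)}.$$
Then $\ell=a_uub_u$ is a normal arch, longer than all earlier ones. Add it, with $\rho(\ell)=\ell$. The word $u$ remains normal.
\item[(b)] Apply Lemma~\ref{count} to the system obtained in (a). Choose $N>|a_uub_u|$ and an injection $w\mapsto\ell_w$ from the normal words of length $N$ not containing $u$ to the normal arches of length $N$ containing $u$. Add all the $\ell_w$, with $\rho(\ell_w)=w$.
\end{itemize}
Let $\cR$ be the union of these systems and let $A=A(\cR)$. A word which is normal for $\cR$ is normal at every stage. In view of Lemma~\ref{basis}, it remains to prove that every non-zero ideal $I$ of $A$ has finite codimension.

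Choose $0\neq f\in I$ with as few normal words in its support as possible. Suppose that there are at least two, and let $u$ be one of greatest length. Then $u$ is non-empty, and $a_uub_u$ lies in $Q$, so it is zero in $A$. Let $v$ be any other word in the support. By \eqref{eq:spacer}, the word $a_uvb_u$ was normal just before enlargement (a) for $u$. It differs from $a_uub_u$ and is no longer, and all arches added later are longer still. Hence $a_uvb_u$ is normal for $\cR$. These words are distinct for distinct $v$. So $a_ufb_u$ is a non-zero element of $I$ with smaller support, a contradiction.

Thus $I$ contains a normal word $u$. If $u$ is empty then $I=A$. Otherwise let $N$ be the length chosen in enlargement (b) for $u$. Each normal word $w$ of length $N$ either contains $u$, or is equal in $A$ to the word $\ell_w$, which contains $u$. Therefore $A_N\subseteq I$. Since $A$ is generated in degree one, $I$ contains $A_n$ for all $n\geq N$.
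\end{proof}

\section{Free subalgebras over arbitrary fields}\label{sec:free}

The free generators in \cite{BG} distinguish the words of a given length by distinct scalars, which is why the field there is infinite. We use only the coefficients $0$ and $1$, and distinguish words by whether they contain one fixed factor.

\begin{proof}[Proof of Theorem~\ref{free}]
By reversal we may assume that the module is a right module. By Theorem~\ref{main}, $\cL(A)$ contains a $(2,D)$-branching tree for some $D$. Let $\cP$ be as in Lemma~\ref{minimal}. Choose $u\in\cP$ so long that Lemma~\ref{avoid} applies with $b=2$ and $\cF=\{u\}$, and let $N$ be given by Lemma~\ref{minimal}(1). For every $w\in\cP$ the tree $\cP_w$ is $(2,D)$-branching. So it has a word of length $N$ which does not contain $u$, as well as one which does.

Let $f_1\in A$ be the sum of all words of length $N$ which contain $u$, and let $f_0$ be the sum of the remaining words of length $N$. For $\epsilon_1,\dots,\epsilon_k\in\{0,1\}$, the product $f_{\epsilon_1}\cdots f_{\epsilon_k}$ is the sum of the words $v_1\cdots v_k\in\cL(A)$ in which each $v_i$ has length $N$ and contains $u$ exactly when $\epsilon_i=1$. Choosing $v_1,\dots,v_k$ successively, we find such a word in $\cP$. Hence these products are non-zero, and products for different sequences have disjoint supports. They are therefore linearly independent, and $f_0,f_1$ freely generate a free subalgebra.
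\end{proof}

\end{document}
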